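\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{fullpage}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\body}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{From sparse to convex body domination by a weak type estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Laukkarinen and Lorist that an $(r,s)$-sparse bound for a bilinear form, with $\frac1r+\frac1s>1$, yields a convex body bound for its extension to $\C^n$-valued functions. We show that the sparse bound forces a weak type estimate for a version of Lerner's grand maximal operator, after which the usual stopping time applies. The proof handles arbitrary cubes directly and lowers the dependence on $n$ from $n^{1+\frac1r+\frac1s}$ to $n^{\frac1r+\frac1s}$.
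\end{abstract}

\maketitle

\section{Introduction}

Since Lerner's proof \cite{Ler2013} of Hyt\"onen's $A_2$-theorem \cite{Hyt2012}, quantitative weighted inequalities have commonly been obtained by comparing an operator with a sum of averages over a sparse family of cubes. For matrix weights one also has to keep track of the directions in which a function is large. For this purpose Nazarov, Petermichl, Treil and Volberg \cite{NPTV2017} replaced the averages by convex bodies. They bounded Calder\'on--Zygmund operators on $L^2(W)$ by a multiple of $[W]_{A_2}^{3/2}$, a power now known to be optimal \cite{DPTV2024}.

\medskip

We fix some notation. Cubes in $\R^d$ are half-open and axis-parallel, and $3Q$ is the concentric triple of $Q$. A family $\mc S$ of cubes is \emph{$\eta$-sparse}, where $0<\eta\leq1$, if its members $Q$ contain pairwise disjoint measurable sets $E_Q$ with $|E_Q|\geq\eta|Q|$. We write $\avg{h}_Q\coloneqq\frac1{|Q|}\int_Qh$, and $\|\cdot\|_{r,Q}$ for the norm of $L^r(Q,\frac{dx}{|Q|})$. The convex body average of a $\C^n$-valued function is
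\[
 \body{\vec f}_{r,Q}\coloneqq\bigl\{\avg{\vec f\phi}_Q:\|\phi\|_{r',Q}\leq1\bigr\}\subset\C^n.
\]
For $A,B\subset\C^n$ we put $A\cdot B\coloneqq\sup\{|\vec a\cdot\vec b|:\vec a\in A,\ \vec b\in B\}$, where $\vec a\cdot\vec b=\sum_ja_jb_j$. A bilinear form $\Lambda$ on scalar functions acts on $\C^n$-valued ones by $\Lambda(\vec f,\vec g)\coloneqq\sum_{j=1}^n\Lambda(f_j,g_j)$.

The problem of passing from a sparse bound to a convex body bound goes back to \cite{NPTV2017}. Hyt\"onen \cite{Hyt2024} solved it for forms satisfying the recursive estimate by which sparse bounds are typically proved. Laukkarinen and Lorist \cite{LL2026} then showed that the sparse bound alone suffices, and Cen \cite{Cen2026} adapted their argument to anisotropic boxes. We give a simpler proof of the main theorem of \cite{LL2026}, which is the following statement with $n^{1+\frac1r+\frac1s}$ in place of $n^{\frac1r+\frac1s}$.

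\begin{ltheorem}\label{Thm:main}
Let $r,s\in[1,\infty)$ satisfy $\frac1r+\frac1s>1$, let $0<\eta\leq1$ and let $C_{\mathrm{Sp}}>0$. Assume that $\Lambda$ is a bilinear form on $L^\infty_c(\R^d)\times L^\infty_c(\R^d)$ such that each pair $f,g\in L^\infty_c(\R^d)$ admits an $\eta$-sparse family of cubes $\mc S$ with
\begin{equation}\label{Eq:sparse}
 |\Lambda(f,g)|\leq C_{\mathrm{Sp}}\sum_{Q\in\mc S}|Q|\,\|f\|_{r,Q}\|g\|_{s,Q}.
\end{equation}
Then each pair $\vec f,\vec g\in L^\infty_c(\R^d,\C^n)$ admits a $\frac1{2\cdot3^d}$-sparse family of cubes $\mc S$ with
\[
 |\Lambda(\vec f,\vec g)|\lesssim_{d,r,s}n^{\frac1r+\frac1s}\,\eta^{-1}C_{\mathrm{Sp}}\sum_{Q\in\mc S}|Q|\,\body{\vec f}_{r,Q}\cdot\body{\vec g}_{s,Q}.
\]
\end{ltheorem}

The difficulty is to control the tails $\Lambda(\ind_{(3R)^c}f,\ind_Rg)$ that appear when the form is localized to stopping cubes $R$. In \cite{LL2026} these cubes are selected by the averages of $f$ and $g$, and the sum of all their tails is estimated afterwards. This takes three steps.
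\begin{itemize}
 \item The hypothesis is converted into a local, asymmetric, dyadic sparse bound. This uses sparse domination of the bisublinear maximal operator, the equivalence of Carleson and sparse families, and a summation over large cubes \cite[Lemma 3.1, Proposition 2.7 and the proof of Theorem 3.4]{LL2026}.
 \item A Whitney-type construction gives stopping cubes whose triples have bounded overlap \cite[Lemma 3.2]{LL2026}.
 \item The overlapping triples, possibly infinitely many, are decoupled by products of Bernoulli variables \cite[Lemma 3.3]{LL2026}.
\end{itemize}

We instead put the size of the tail into the stopping condition. The tails of the stopping cubes are then under control by construction, and what has to be shown is that the cubes with a large tail cover a small set (Lemma \ref{Lemma:weak}). For such a measure estimate we are free to discard cubes. Vitali's lemma leaves finitely many cubes with \emph{disjoint} triples, for which the orthogonality of random signs is enough. So neither the Whitney construction nor the random products are needed. The first step disappears as well: one integration of the weak type $(1,1)$ inequality for the Hardy--Littlewood maximal operator treats cubes of all sizes and positions (Lemma \ref{Lemma:good}). The resulting bound is additive in the components, which saves the factor $n$.

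Several ingredients are borrowed. Stopping on the tails is Lerner's method, see \cite{Ler2016} and \cite[Theorem 3.1]{Ler2019}, and \cite{MR2022} for its use with convex bodies. There a weak type estimate for the maximal tail is a hypothesis, whereas we deduce one from the sparse bound. The idea of suppressing small cubes by random multipliers is due to Laukkarinen and Lorist. We use a finite variant of its elementary dyadic case \cite[Lemma 2.4]{LL2026}, which is related to classical decoupling (cf.\ \cite{BT1987}). Changing coordinates on each cube comes from \cite{NPTV2017,Hyt2024}, and doing so with an Auerbach basis comes from \cite{LL2026}. No result of these papers is assumed below. Apart from basic measure theory and duality, we use only the Hardy--Littlewood maximal theorem and the lemmas of Vitali and Auerbach.

\medskip

Section \ref{Sec:recursive} derives a recursive estimate from the sparse bound, without any reference to convex bodies. In Section \ref{Sec:convex} we apply it in suitable coordinates and iterate.

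\section{A recursive estimate from sparse domination}\label{Sec:recursive}

From now on $\Lambda$ is as in Theorem \ref{Thm:main} and
\[
 \sigma\coloneqq\tfrac1r+\tfrac1s>1.
\]
All constants, implicit or not, depend only on $d,r,s$. After multiplying $\Lambda$ by a scalar, we may assume that $\eta^{-1}C_{\mathrm{Sp}}=1$. We write $\mc D(Q)$ for the family of dyadic subcubes of a cube $Q$, including $Q$ itself. Let $Mh(x)\coloneqq\sup_{P\ni x}\avg{|h|}_P$, with the supremum over all cubes containing $x$. Recall that $\{Mh>t\}$ is open, that $|\{Mh>t\}|\lesssim t^{-1}\|h\|_{L^1}$, and that $M$ is bounded on $L^\sigma(\R^d)$.

Since $C_{\mathrm{Sp}}|Q|\leq|E_Q|$ and the sets $E_Q$ are disjoint, \eqref{Eq:sparse} gives the familiar bound
\begin{equation}\label{Eq:maximal}
 |\Lambda(f,g)|\leq\int_{\R^d}\sup_{P\ni x}\|f\|_{r,P}\|g\|_{s,P}\,dx,\qquad f,g\in L^\infty_c(\R^d).
\end{equation}
The integrand is at most $M(|f|^r)^{1/r}M(|g|^s)^{1/s}$, and the exponents $r\sigma$ and $s\sigma$ are conjugate. Hence
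\begin{equation}\label{Eq:continuity}
 |\Lambda(f,g)|\lesssim\|f\|_{L^{r\sigma}}\|g\|_{L^{s\sigma}},
\end{equation}
which will only serve to pass to limits.

For the rest of this section we fix $\vec f,\vec g\in L^\infty_c(\R^d,\C^n)$ and measure their size by the single function
\[
 h\coloneqq\sum_{j=1}^nh_j,\qquad h_j\coloneqq|f_j|^r+|g_j|^s.
\]

\subsection{A weak type estimate for the tails}
We first bound the form when $h$ has a controlled average on every cube that contributes to \eqref{Eq:maximal}.

\begin{lemma}\label{Lemma:good}
Let $\lambda>0$ and let $\phi,\psi$ be measurable functions with $|\phi|,|\psi|\leq1$. If $\avg{h}_P\leq\lambda$ for every cube $P$ that meets both $\{\phi\neq0\}$ and $\{\psi\neq0\}$, then
\[
 |\Lambda(\phi\vec f,\psi\vec g)|\lesssim\lambda^{\sigma-1}\|h\|_{L^1}.
\]
\end{lemma}

\begin{proof}
For any cube $P$, the product $\|\phi f_j\|_{r,P}\|\psi g_j\|_{s,P}$ is at most $\avg{h_j}_P^\sigma$, and it vanishes unless $\avg{h_j}_P\leq\lambda$. By \eqref{Eq:maximal} and $\sigma>1$,
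\[
 |\Lambda(\phi f_j,\psi g_j)|\leq\int_{\R^d}\min\{Mh_j,\lambda\}^\sigma
 =\sigma\int_0^\lambda t^{\sigma-1}|\{Mh_j>t\}|\,dt\lesssim\lambda^{\sigma-1}\|h_j\|_{L^1}.
\]
Now sum over $j$.
\end{proof}

For a cube $R$, denote the tail of the form by
\[
 \tau(R)\coloneqq\Lambda(\ind_{(3R)^c}\vec f,\ind_R\vec g).
\]
The next lemma is the main step. It is a weak type estimate for $\sup_{R\in\mc D(Q)}\ind_R|\tau(R)|/|R|$, the analogue for forms of the local grand maximal operator in \cite[Section 3]{Ler2019}.

\begin{lemma}\label{Lemma:weak}
There is a constant $C_0$ such that, for every cube $Q$ and every $\lambda>0$, the set
\[
 \Omega\coloneqq\{Mh>\lambda\}\cup\bigcup\bigl\{R\in\mc D(Q):|\tau(R)|>\lambda^\sigma|R|\bigr\}
\]
satisfies $|\Omega|\leq C_0\lambda^{-1}\|h\|_{L^1}$.
\end{lemma}

\begin{proof}
The set $\{Mh>\lambda\}$ obeys such a bound. It therefore suffices to estimate the measure of a finite union of cubes $R$ with
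\begin{equation}\label{Eq:bad}
 |\tau(R)|>\lambda^\sigma|R|\qquad\text{and}\qquad R\not\subset\{Mh>\lambda\}.
\end{equation}
Vitali's covering lemma, applied to the triples, selects $R_1,\dots,R_N$ among these cubes such that the $3R_i$ are pairwise disjoint and the $9R_i$ cover the union. So we have to show that $\sum_i|R_i|\lesssim\lambda^{-1}\|h\|_{L^1}$.

Put $\theta_i\coloneqq|\tau(R_i)|/\tau(R_i)$, let $\varepsilon$ be uniformly distributed on $\{-1,1\}^N$, and define
\[
 \phi_\varepsilon\coloneqq\frac12\Bigl(1-\sum_{k=1}^N\varepsilon_k\ind_{3R_k}\Bigr),\qquad
 \psi_\varepsilon\coloneqq\frac12\sum_{i=1}^N(1+\varepsilon_i)\theta_i\ind_{R_i}.
\]
By disjointness, $|\phi_\varepsilon|,|\psi_\varepsilon|\leq1$. Since $\E[1+\varepsilon_i]=1$ and $\E[(1+\varepsilon_i)\varepsilon_k]=\delta_{ik}$, expanding the finite sums gives
\begin{equation}\label{Eq:signs}
 4\,\E\bigl[\Lambda(\phi_\varepsilon\vec f,\psi_\varepsilon\vec g)\bigr]
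 =\sum_{i=1}^N\theta_i\,\Lambda\bigl((1-\ind_{3R_i})\vec f,\ind_{R_i}\vec g\bigr)
 =\sum_{i=1}^N|\tau(R_i)|\geq\lambda^\sigma\sum_{i=1}^N|R_i|.
\end{equation}

Now fix $\varepsilon$ and let $P$ be a cube meeting both $\{\phi_\varepsilon\neq0\}$ and $\{\psi_\varepsilon\neq0\}$. Then $P$ meets some $R_i$ with $\varepsilon_i=1$. As $\phi_\varepsilon$ vanishes on $3R_i$, we have $P\not\subset3R_i$. Of two intersecting cubes, the smaller lies in the triple of the larger, so $R_i\subset3P$. By \eqref{Eq:bad}, the cube $3P$ then contains a point where $Mh\leq\lambda$, and thus
\[
 \avg{h}_P\leq3^d\avg{h}_{3P}\leq3^d\lambda.
\]
Lemma \ref{Lemma:good}, applied at level $3^d\lambda$, gives $|\Lambda(\phi_\varepsilon\vec f,\psi_\varepsilon\vec g)|\lesssim\lambda^{\sigma-1}\|h\|_{L^1}$ for every $\varepsilon$. Inserting this into \eqref{Eq:signs} and dividing by $\lambda^\sigma$ proves the lemma.
\end{proof}

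\subsection{Selection of the stopping cubes}
We can now run Lerner's stopping time for the localized forms
\[
 \Lambda_Q(\vec f,\vec g)\coloneqq\Lambda(\ind_{3Q}\vec f,\ind_Q\vec g).
\]

\begin{lemma}\label{Lemma:step}
Let $Q$ be a cube such that $\vec f$ vanishes outside $3Q$ and $\vec g$ vanishes outside $Q$. Then there is a family $\mc F\subset\mc D(Q)$ of disjoint cubes with $\sum_{R\in\mc F}|R|\leq\frac12|Q|$ and
\[
 |\Lambda_Q(\vec f,\vec g)|\leq C\,|Q|\Bigl(\frac{\|h\|_{L^1}}{|Q|}\Bigr)^\sigma+\sum_{R\in\mc F}|\Lambda_R(\vec f,\vec g)|.
\]
\end{lemma}

\begin{proof}
We may assume that $\|h\|_{L^1}>0$. Let $\Omega$ be the set of Lemma \ref{Lemma:weak} for $\lambda\coloneqq2^{d+1}C_0\|h\|_{L^1}/|Q|$. Let $\mc F$ consist of the maximal cubes in $\mc D(Q)$ that have a dyadic child contained in $\Omega$. These cubes are disjoint, so
\[
 \sum_{R\in\mc F}|R|\leq2^d|\Omega|\leq\tfrac12|Q|.
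\]
In particular, every $R\in\mc F$ has a parent in $\mc D(Q)$. Maximality then gives $R\not\subset\Omega$, and hence $|\tau(R)|\leq\lambda^\sigma|R|$.

Put $G\coloneqq Q\setminus\bigcup_{R\in\mc F}R$. A point of $Q$ in the open set $\{Mh>\lambda\}$ lies in a proper dyadic subcube of $Q$ contained in $\Omega$, and therefore in a member of $\mc F$. So $Mh\leq\lambda$ on $G$, and Lemma \ref{Lemma:good} with $\phi=1$ and $\psi=\ind_G$ yields
\[
 |\Lambda(\vec f,\ind_G\vec g)|\lesssim\lambda^{\sigma-1}\|h\|_{L^1}\lesssim\lambda^\sigma|Q|.
\]
Finally, $\vec g=\ind_G\vec g+\sum_{R\in\mc F}\ind_R\vec g$ with convergence in $L^{s\sigma}$, so \eqref{Eq:continuity} gives
\[
 \Lambda_Q(\vec f,\vec g)=\Lambda(\vec f,\vec g)=\Lambda(\vec f,\ind_G\vec g)+\sum_{R\in\mc F}\bigl(\tau(R)+\Lambda_R(\vec f,\vec g)\bigr).
\]
The first term and the tails together contribute at most a constant times $\lambda^\sigma|Q|$, as required.
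\end{proof}

\section{Convex body domination}\label{Sec:convex}

\subsection{The choice of coordinates}
Auerbach's lemma \cite[Lemma II.E.11]{Woj1991} states that every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one. We apply it to the span of the components of $\vec f$.

\begin{lemma}\label{Lemma:coordinates}
Let $\vec f,\vec g\in L^\infty_c(\R^d,\C^n)$, let $Q$ be a cube and put $K_Q\coloneqq\body{\vec f}_{r,3Q}\cdot\body{\vec g}_{s,Q}$. There are $\vec u,\vec v\in L^\infty_c(\R^d,\C^n)$, vanishing outside $3Q$ and $Q$ respectively, such that $\|u_j\|_{r,3Q}\leq1$ and $\|v_j\|_{s,Q}\leq1$ for all $j$, and
\[
 \Lambda_R(\vec f,\vec g)=K_Q\,\Lambda_R(\vec u,\vec v),\qquad R\in\mc D(Q).
\]
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_m$ be an Auerbach basis of the span of $\ind_{3Q}f_1,\dots,\ind_{3Q}f_n$ with the norm $\|\cdot\|_{r,3Q}$. By the Hahn--Banach theorem, its coordinate functionals have the form $u\mapsto\avg{u\phi_j}_{3Q}$ with $\|\phi_j\|_{r',3Q}=1$. Thus
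\[
 \ind_{3Q}\vec f=\sum_{j=1}^mu_j\,\vec a_j,\qquad\vec a_j\coloneqq\avg{\vec f\phi_j}_{3Q}\in\body{\vec f}_{r,3Q}.
\]
By duality,
\[
 \|\vec a_j\cdot\vec g\|_{s,Q}=\sup\bigl\{|\vec a_j\cdot\vec b|:\vec b\in\body{\vec g}_{s,Q}\bigr\}\leq K_Q.
\]
So we can write $\ind_Q\,\vec a_j\cdot\vec g=K_Qv_j$ with $\|v_j\|_{s,Q}\leq1$, taking $v_j=0$ if $K_Q=0$. Set $u_j=v_j=0$ for $m<j\leq n$. For $R\in\mc D(Q)$ we have $3R\subset3Q$, and bilinearity gives
\[
 \Lambda_R(\vec f,\vec g)=\sum_{j=1}^m\Lambda(\ind_{3R}u_j,\ind_R\,\vec a_j\cdot\vec g)=K_Q\,\Lambda_R(\vec u,\vec v).\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Given a cube $Q$, apply Lemma \ref{Lemma:step} to the pair $\vec u,\vec v$ from Lemma \ref{Lemma:coordinates}. For this pair $\|h\|_{L^1}\leq(3^d+1)n|Q|$. Multiplying the resulting estimate by $K_Q$, we obtain a disjoint family $\mc F_Q\subset\mc D(Q)$ of total measure at most $\frac12|Q|$ such that
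\begin{equation}\label{Eq:recursion}
 |\Lambda_Q(\vec f,\vec g)|\leq Cn^\sigma|Q|K_Q+\sum_{R\in\mc F_Q}|\Lambda_R(\vec f,\vec g)|.
\end{equation}

Let $Q_0$ be any cube containing the supports of $\vec f$ and $\vec g$, and define
\[
 \mc T_0\coloneqq\{Q_0\},\qquad\mc T_{k+1}\coloneqq\bigcup_{Q\in\mc T_k}\mc F_Q,\qquad\mc T\coloneqq\bigcup_{k\geq0}\mc T_k.
\]
The sets $E_Q\coloneqq Q\setminus\bigcup_{R\in\mc F_Q}R$ show that $\mc T$ is $\frac12$-sparse. Using \eqref{Eq:recursion} for $k$ generations gives
\[
 |\Lambda(\vec f,\vec g)|=|\Lambda_{Q_0}(\vec f,\vec g)|\leq Cn^\sigma\sum_{Q\in\mc T}|Q|K_Q+\sum_{R\in\mc T_k}|\Lambda_R(\vec f,\vec g)|.
\]
By \eqref{Eq:continuity} we have $|\Lambda_R(\vec f,\vec g)|\lesssim|R|\sum_j\|f_j\|_{L^\infty}\|g_j\|_{L^\infty}$, while $\sum_{R\in\mc T_k}|R|\leq2^{-k}|Q_0|$. The last sum therefore tends to zero as $k\to\infty$, and
\begin{equation}\label{Eq:asymmetric}
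 |\Lambda(\vec f,\vec g)|\lesssim n^\sigma\sum_{Q\in\mc T}|Q|\,\body{\vec f}_{r,3Q}\cdot\body{\vec g}_{s,Q}.
\end{equation}
Extending test functions by zero shows that $\body{\vec g}_{s,Q}\subset3^{d/s}\body{\vec g}_{s,3Q}$. The theorem follows with $\mc S\coloneqq\{3Q:Q\in\mc T\}$, which is $\frac1{2\cdot3^d}$-sparse by means of the same sets $E_Q$.
\end{proof}

\begin{remark}
Let $\mc D$ be a dyadic lattice in which every compact set lies in some cube. Taking $Q_0\in\mc D$, we see that \eqref{Eq:asymmetric} contains the asymmetric statement \cite[Theorem 3.4]{LL2026}.

If the families in \eqref{Eq:sparse} belong to $\mc D$, the proof can be carried out with cubes from $\mc D$ only and with all dilations omitted. Vitali's lemma is then replaced by the choice of maximal cubes, and the openness of $\{Mh>\lambda\}$ by the fact that this set is a union of cubes from $\mc D$. This gives \eqref{Eq:asymmetric} with $Q$ in place of $3Q$, which is \cite[Theorem 2.8]{LL2026}, again with the factor $n^{\frac1r+\frac1s}$.
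\end{remark}

\subsection*{AI disclosure statement}
This note was written by Claude, an AI system made by Anthropic.

\end{document}
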